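\documentclass[a4paper,12pt,fleqn,parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,mathtools,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\sk{\langle}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{Strong uniqueness of generalized Ricci flow from Euclidean space and other supersymmetric data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
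\maketitle

\begin{abstract}
We prove that a complete generalized Ricci flow which starts from Euclidean space with zero torsion is stationary. No bound on the curvature or the torsion is assumed at positive times. More generally, uniqueness among complete flows holds for all initial data which solve the Killing spinor equations. As a consequence, every complete pluriclosed flow which starts with vanishing Bismut--Ricci form is stationary. The proof rests on a spectral lower bound for the generalized scalar curvature which holds along every complete flow.
\end{abstract}

The generalized Ricci flow couples the Ricci flow to a heat equation for a closed three-form $H$, the torsion. It is the one-loop renormalization group flow of the nonlinear sigma model \cite{OSW}, and it contains the pluriclosed flow of Streets and Tian \cite{ST10,ST13}. We refer to \cite{GFS} for an introduction.

On a noncompact manifold, a parabolic equation usually needs a growth condition in order to have a unique solution. For the Ricci flow, Chen and Zhu \cite{CZ} proved uniqueness among complete flows of bounded curvature. Chen \cite{Chen} found that completeness alone can suffice, a property he called strong uniqueness. He showed that complete Ricci flows from Euclidean $\R^2$ or $\R^3$ are stationary and asked about higher dimensions. Topping \cite{Top} proved strong uniqueness on all surfaces. Huang and Peng \cite{HP} recently answered Chen's question in every dimension, as a consequence of a pseudolocality theorem for initial metrics with Ricci curvature bounded below and positive injectivity radius. They also treated a class of Chern--Ricci flows \cite{HP2}.

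Here we answer Chen's question for the generalized Ricci flow, where to our knowledge it was open. The issue is whether torsion can enter from spatial infinity. Two main ingredients of \cite{HP} are lost when $H\neq0$. The evolution of the scalar curvature involves second derivatives of $\abs H^2$, so Chen's pointwise maximum principle does not apply. Moreover, the derivative of Perelman's shrinker entropy acquires the term $-\frac16\abs H^2$, which has the wrong sign (see \cite{GFS,Str}).

Throughout, $M$ is a connected manifold of dimension $n\geq2$ without boundary. We use full contractions, so that $H^2_{ij}=H_{ikl}H_{jkl}$ and $\abs H^2=\tr H^2$.

\begin{defn*}
Let $g$, $H$ and $W$ be a Riemannian metric, a closed three-form and a vector field on $M$, all smooth on $M\times[0,T]$. We call $(g,H)$ a \emph{generalized Ricci flow with gauge field $W$} if
\begin{equation}\label{grf}
\partial_tg=-2\Ric+\tfrac12H^2+\Lie_Wg,\qquad
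\partial_tH=-dd^*H+\Lie_WH.
\end{equation}
The flow is \emph{complete} if $g(t)$ is complete for every $t\in[0,T]$.
\end{defn*}

The usual equation has $W=0$. We include $W$ because it need not generate diffeomorphisms of $M$, so it cannot be removed in advance. Let $D$ be the Levi-Civita connection and let $\nabla_XY=D_XY+\frac12H(X,Y,\cdot)$ be the metric connection with torsion $H$.

\begin{defn*}
A pair $(g_0,H_0)$ with $dH_0=0$ on a spin manifold is \emph{supersymmetric} if there are a unit spinor $\psi_0$ and a vector field $X_0$ which solve the Killing spinor equations
\begin{equation}\label{kse}
\nabla\psi_0=0,\qquad (H_0+X_0)\cdot\psi_0=0.
\end{equation}
\end{defn*}

\begin{thm}[Uniqueness]\label{thm:main}
Let $(g,H)$ be a complete generalized Ricci flow whose initial data $(g_0,H_0)$ are supersymmetric. Then there is a smooth family of diffeomorphisms $\Psi_t$ of $M$ with $\Psi_0=\mathrm{id}$ and
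\[
\Psi_t^*g(t)=g_0,\qquad \Psi_t^*H(t)=H_0\qquad\text{for all }t\in[0,T].
\]
If $W=0$, then $\Psi_t$ is the flow of $-X_0$, so $(g,H)$ is determined by its initial data.

In particular, if $W=0$, if $g_0$ is the Euclidean metric on $\R^n$ and if $H_0=0$, then $g(t)=g_0$ and $H(t)=0$ for all $t\in[0,T]$.
\end{thm}

\begin{rem*}
For uniqueness it is enough that \eqref{kse} has a solution on the universal cover. Examples with $H_0=0$ are flat manifolds and manifolds with a parallel spinor. Examples with torsion include the fivebrane metrics of \cite{CHS}; see also \cite{FI}. Theorem~\ref{thm:main} needs no bound on curvature, torsion or injectivity radius, even at $t=0$. It does not cover arbitrary initial data of bounded geometry, for which we do not know whether uniqueness holds.
\end{rem*}

A Hermitian form $\omega$ is pluriclosed if $dd^c\omega=0$. The pluriclosed flow is the equation $\partial_t\omega=-\varrho_B^{1,1}$ for such forms, where $\varrho_B$ is the Ricci form of the Bismut connection.

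\begin{thm}[Pluriclosed flow]\label{thm:pcf}
Let $(\omega(t))_{t\in[0,T]}$ be a smooth pluriclosed flow of complete metrics on a complex manifold. If $\varrho_B$ vanishes at $t=0$, then $\omega(t)=\omega(0)$ for all $t\in[0,T]$.
\end{thm}

Our substitute for Chen's estimate concerns the functional of Oliynyk, Suneeta and Woolgar \cite{OSW}. With $R$ the scalar curvature and $d\mu$ the volume measure of $g(t)$, let
\[
S=R-\tfrac1{12}\abs H^2,\qquad
\F_t(w)=\int\bigl(4\abs{\nabla w}^2+Sw^2\bigr)\,d\mu .
\]
Let $\lambda(t)\geq-\infty$ be the infimum of $\F_t(w)$ over all $w\in C_c^\infty(M)$ with $\int w^2\,d\mu=1$.

\begin{thm}[Spectral lower bound]\label{thm:spec}
Every complete generalized Ricci flow satisfies $\lambda(t)\geq-\frac n{2t}$ for $0<t\leq T$. If $\lambda(0)\geq0$, then $\lambda(t)\geq0$ for all $t\in[0,T]$.
\end{thm}

\begin{rem*}
No spin structure is needed in Theorem~\ref{thm:spec}. On closed manifolds the monotonicity of $\lambda$ is due to Perelman \cite{Per} for $H=0$ and to \cite{OSW} in general. We take from Huang and Peng \cite{HP} the idea of writing $\F$ as a supremum over vector fields which evolve by a heat equation. Using spinors to bound scalar curvature integrals from above goes back to Witten \cite{Wit}. It was connected to Perelman's functional by Dai, Wang and Wei \cite{DWW} and by Baldauf and Ozuch \cite{BO}.
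\end{rem*}

\section{Evolution equations}

This section contains the local computations. They lead to a supersolution of the heat equation which is built from $S$, a vector field and a spinor.

For a tensor $A$ we write $\dot A=\partial_tA-\Lie_WA$. Near any point of space-time, the local flow of $W$ turns the dot into an ordinary time derivative. We work in an orthonormal frame $(e_i)$, sum over repeated indices and identify vectors with one-forms. A dot on $X$ always refers to the vector field. We omit $d\mu$ from integrals.

\subsection{Generalized scalar curvature}

For any smooth family $(g,H,W)$ we set
\begin{gather*}
K=-\tfrac12\dot g,\qquad \beta_{jk}=D_iH_{ijk},\qquad B=\Ric-\tfrac14H^2+\tfrac12\beta,\\
q=\tfrac16\abs H^2,\qquad \xi_k=\beta_{ij}H_{ijk}.
\end{gather*}
Thus $\beta=-d^*H$ and $\tr B=S-q$. We extend $D$ and $\nabla$ to metric connections over space-time. Their derivatives in the direction $\partial_t-W$ are
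\[
D_tX=\dot X-KX,\qquad \nabla_tX=D_tX+\tfrac12\beta(X,\cdot).
\]
On functions, vector fields and spinors we put $\Delta=-\nabla^*\nabla$ and $\Box=\nabla_t-\Delta$.

Equation \eqref{grf} says that $B=K+\frac12\beta$ and $\dot H=d\beta$. From $dH=0$ we get $H_{ijl}D_iH_{kjl}=D_kq$, that is $\dv H^2=\xi+dq$. Hence a generalized Ricci flow satisfies
\begin{equation}\label{bianchi}
\tr K=S-q,\qquad \dv K=\tfrac12dS-\tfrac14\xi .
\end{equation}
For a vector field $X$ let
\[
S_X=S+2\dv X-\abs X^2,\qquad (B_X)_{ij}=B_{ij}+\sk{\nabla_iX,e_j}.
\]Integration by parts gives, for compactly supported $u$,
\begin{equation}\label{dual}
\int S_Xu^2=\F_t(u)-\int\abs{uX+2\nabla u}^2 .
\end{equation}
The next lemma is due to Streets \cite{Str} when $X$ is a gradient. For $H=0$ it is contained in \cite{HP}.

\begin{lem}\label{lem:S}
Along a generalized Ricci flow, $\Box S_X=2\abs{B_X}^2$ at every time at which $\Box X=dq$.
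\end{lem}

\begin{proof}
The variation of the scalar curvature and \eqref{bianchi} give
\[
\dot R=2\Delta\tr K-2\dv\dv K+2\sk{K,\Ric}
=\Delta S-2\Delta q+\tfrac12\dv\xi+2\sk{K,\Ric}.
\]
We also have $\dv\xi=\frac13\sk{d\beta,H}+\abs\beta^2$ and $(\abs H^2)^{\textstyle\cdot}=2\sk{d\beta,H}+6\sk{K,H^2}$. Therefore
\begin{equation}\label{boxS}
\Box S=2\abs K^2+\tfrac12\abs\beta^2-2\Delta q=2\abs B^2-2\Delta q .
\end{equation}
Expanding $\nabla$ in terms of $D$, we find
\[
\Box X=D_tX-D_iD_iX-H_{ijk}(D_iX_j)e_k+\tfrac14H^2X .
\]
The field $H_{ijk}(D_iX_j)e_k$ has divergence $\sk{\beta,DX}$, because $ddX=0$. Moreover,
\[
(\dv X)^{\textstyle\cdot}=\dv(D_tX+KX)-\sk{d\tr K,X},\qquad
\Delta\dv X=\dv(D_iD_iX-\Ric X).
\]
For an arbitrary family $(g,H,W)$ we thus obtain
\begin{equation}\label{boxdiv}
\Box\dv X=\dv\Box X+\dv\bigl((K+\Ric-\tfrac14H^2)X\bigr)+\sk{\beta,DX}-\sk{d\tr K,X}.
\end{equation}
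Along the flow, $2\dv K-d\tr K=dq-\frac12\xi$ by \eqref{bianchi}. Since $2\sk{B,\nabla X}=2\sk{B,DX}-\frac12\sk{\xi,X}$, equation \eqref{boxdiv} becomes
\[
\Box\dv X=\dv\Box X+2\sk{B,\nabla X}+\sk{dq,X}.
\]
Together with \eqref{boxS} and $\Box\abs X^2=2\sk{\Box X,X}-2\abs{\nabla X}^2$, this proves the lemma.
\end{proof}

\subsection{Spinors}

Now let $M$ be spin. The spin structure extends to the bundle $(TM,g(t))$ over $M\times[0,T]$. We use the real inner product on spinors, the convention $v\cdot v=-\abs v^2$, and the Clifford action $\frac1{p!}\alpha_{i_1\dots i_p}e_{i_1}\cdots e_{i_p}$ of a $p$-form $\alpha$. With $H_i=e_i\ip H$, the connections on spinors satisfy
\[
\nabla_i=D_i+\tfrac14H_i,\qquad \nabla_t=D_t+\tfrac14\beta .
\]
Let $\Di_0=e_i\cdot D_i$ and $\Di=\Di_0+\frac14H=e_i\cdot\nabla_i-\frac12H$. The operator $\Di$ is formally self-adjoint. For closed $H$, Bismut's formula \cite{Bis} (see also \cite{AF}) states
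\begin{equation}\label{lich}
\Di^2=-\Delta+\tfrac14S .
\end{equation}
Suppose that a spinor $\psi$ and a smooth function $\chi$ satisfy $\abs\psi^2+\chi^2=c$ for a constant $c$. Then \eqref{lich} implies, for compactly supported $u$,
\begin{equation}\label{witten}
4\int\abs{\Di(u\psi)}^2+\F_t(u\chi)=c\,\F_t(u)+4\int\bigl(\abs{\nabla\psi}^2+\abs{\nabla\chi}^2\bigr)u^2 .
\end{equation}
We define $\sigma_X=\Di\psi-\frac12X\cdot\psi$, so that
\begin{equation}\label{sigma}
\Di(u\psi)=u\,\sigma_X+\tfrac12(uX+2\nabla u)\cdot\psi .
\end{equation}

\begin{lem}\label{lem:kse}
Let $dH=0$, $\abs\psi=1$ and $\nabla\psi=0$. Then $\sigma_X=-\frac12(H+X)\cdot\psi$. If $\sigma_X=0$, then $S_X=0$.
\end{lem}

\begin{proof}
The first claim follows from $\Di=e_i\cdot\nabla_i-\frac12H$. If $\sigma_X=0$, then \eqref{sigma} and \eqref{witten} with $\chi=0$ give $\int\abs{uX+2\nabla u}^2=\F_t(u)$. By \eqref{dual}, $\int S_Xu^2=0$ for every $u\in C^\infty_c(M)$.
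\end{proof}

\begin{lem}\label{lem:sigma}
If $\Box\psi=0$ along a generalized Ricci flow, then
\[
\Box\sigma_X=(B_X)_{ij}\,e_j\cdot\nabla_i\psi+\tfrac12(dq-\Box X)\cdot\psi .
\]
\end{lem}

\begin{proof}
Write $K_i=K_{ij}e_j$ and $\beta_i=\beta_{ij}e_j$. For $\dot g=-2K$, the variation formula of Bourguignon and Gauduchon \cite{BG} (see also \cite[Theorem 5.1]{BGM}) reads
\[
[D_t,\Di_0]=K_i\cdot D_i+\tfrac12(\dv K-d\tr K).
\]
We have $D_tH=d\beta+K_i\wedge H_i$, and $K_i\cdot H_i=K_i\wedge H_i$ because $K$ is symmetric. With \eqref{bianchi} we obtain
\[
[D_t,\Di]=K_i\cdot\nabla_i+\tfrac14d\beta-\tfrac14dS-\tfrac18\xi+\tfrac12dq .
\]
Next, $[\beta,e_i]=2\beta_i$ and $d^*\beta=0$ give $[\beta,\Di_0]=2\beta_i\cdot D_i-d\beta$. We also have $[\beta,H]=2\beta_i\wedge H_i$ and $\beta_i\cdot H_i=\beta_i\wedge H_i-\xi$. Hence
\[
[\beta,\Di]=2\beta_i\cdot\nabla_i-d\beta+\tfrac12\xi .
\]
Finally, $[\Delta,\Di]=-\frac14dS$ by \eqref{lich}. Since $\Box=D_t+\frac14\beta-\Delta$, these commutators combine to
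\[
[\Box,\Di]=B_{ij}\,e_j\cdot\nabla_i+\tfrac12dq .
\]
It remains to use $\Box(X\cdot\psi)=(\Box X)\cdot\psi-2(\nabla_iX)\cdot\nabla_i\psi$.
\end{proof}

Suppose that $\abs\psi<1$ and put $\delta=1-\abs\psi^2$. We want to compare $S_X$ with $4\abs{\sigma_X}^2/\delta$. For the localisation we need an approximation of this expression which grows only linearly in $\sigma_X$. Given $k>0$, let
\[
\Phi(\sigma,\delta)=8k\Bigl(\sqrt{\abs\sigma^2+k^2\delta^2}-k\delta\Bigr),\qquad
P_X=S_X-\Phi(\sigma_X,\delta).
\]
The function $\Phi$ is smooth and convex for $\delta>0$, and it increases to $4\abs\sigma^2/\delta$ as $k\to\infty$. With $\cos\alpha=k\delta/\sqrt{\abs\sigma^2+k^2\delta^2}$, its partial derivatives satisfy $\abs{\Phi_\sigma}=8k\sin\alpha$ and $\Phi_\delta=-8k^2(1-\cos\alpha)$. Hence
\begin{equation}\label{Phi}
0\leq\Phi\leq8k\abs\sigma,\qquad \abs{\Phi_\sigma}\leq8k,\qquad
\abs{\Phi_\sigma}^2\leq-16\,\Phi_\delta\leq128k^2 .
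\end{equation}

\begin{lem}[Supersolution]\label{lem:P}
If $\Box\psi=0$ along a generalized Ricci flow, then $\Box P_X\geq0$ at every time at which $\Box X=dq$.
\end{lem}

\begin{proof}
We have $\Box\delta=2\abs{\nabla\psi}^2$, and $\abs{\Box\sigma_X}\leq\abs{B_X}\abs{\nabla\psi}$ by Lemma~\ref{lem:sigma}. Lemma~\ref{lem:S} and the convexity of $\Phi$ give
\[
\Box P_X\geq2\abs{B_X}^2-\abs{\Phi_\sigma}\abs{B_X}\abs{\nabla\psi}-2\Phi_\delta\abs{\nabla\psi}^2 .
\]
This quadratic form is nonnegative by \eqref{Phi}.
\end{proof}

We will also meet regions in which the equations are not satisfied.

\begin{lem}[Rough estimate]\label{lem:rough}
Let $(g,H,W)$ and $\psi$ be arbitrary smooth families with $\abs\psi<1$, and let $0<c<2$. On every compact set there is a constant $C$, independent of $X$, such that $\Box S_X$ and $\Box P_X$ are at least $c\abs{B_X}^2-C(1+\abs X)$ at every time at which $\Box X=dq$.
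\end{lem}

\begin{proof}
By \eqref{boxdiv}, the difference $\Box S_X-2\abs{B_X}^2$ is $O(1+\abs X+\abs{B_X})$. By the product rule, so are $\Box\sigma_X$ and $\Box\delta$. The claim follows because $\Phi$ is convex with bounded gradient.
\end{proof}

\section{Spectral lower bound}\label{sec:spec}

We now prove Theorem~\ref{thm:spec}. We follow $\F$ along a conjugate heat equation with an absorbing potential, which keeps the solution away from infinity. The absorption produces an error term which is again a value of $\F$, taken on a larger domain. An iteration over domains removes this error.

\subsection{Localisation}\label{sec:loc}

Let $(g,H)$ be a complete generalized Ricci flow. Lemma~\ref{lem:r} in the appendix provides a smooth function $r$ on $M\times[0,T]$ with compact sublevel sets, $\abs{\nabla r}\leq2$ and $\Box r\geq0$. Let $\Lambda(a,t)$ be the least nonnegative number such that
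\[
\F_t(u)\geq-\Lambda(a,t)\int u^2\qquad\text{for all }u\in C_c^\infty(\{r(\cdot,t)<a\}).
\]
For fixed $a$ it is bounded in $t$, since $S$ is bounded on $\{r\leq a\}$.

Fix $0\leq t_0<t_1\leq T$, numbers $a\in\R$ and $b>0$, and $w\in C_c^\infty(\{r(\cdot,t_1)<a\})$ with $\int w^2=1$ at time $t_1$. Choose a compact smooth domain $\Omega\subset M$ whose interior contains every time slice of $\{r\leq a+2b\}$. Embed $\Omega$ in a closed manifold $\hat M$, for instance the double of a slightly larger domain. Extend $(g,H,W)$ smoothly from $\Omega$ to $\hat M$, without imposing any equation. Integrals below are taken over $\hat M$.

Let $Z\subset Z'$ be the complements of $\{r<a+2b\}$ and $\{r<a+b\}$ in $\hat M\times[0,T]$. We use the same letters for their time slices. The flow equations hold outside $Z$. Two parameters will appear: first a large $L$, then a small $\varepsilon$. Constants denoted by $C$ are independent of both.

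Choose smooth functions with $\chi_1^2+\chi_2^2=1$ such that $\chi_1=1$ outside $Z'$ and $\chi_1=0$ near $Z$. The identity
$\F_t(u)=\sum_j\bigl(\F_t(\chi_ju)-4\int\abs{\nabla\chi_j}^2u^2\bigr)$ gives
\begin{equation}\label{ims}
\F_t(u)\geq-\Lambda(a+2b,t)\int u^2+4\int_Z\abs{\nabla u}^2-C\int_{Z'}u^2
\qquad\text{for all }u\in C^\infty(\hat M).
\end{equation}

Let $\eta$ be a fixed smooth nonincreasing function which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $L\geq Ab^{-2}$ define
\[
y=b\,\eta\Bigl(\frac{r-a}b\Bigr)+\sqrt{A/L},\qquad V=Ay^{-2},
\]
where the term with $\eta$ is understood to vanish on $Z'$. Since $y\leq2b$, both $\abs{\nabla y}$ and $y\,\Box y$ are bounded above by universal constants. We can therefore fix a universal constant $A$ such that
\begin{equation}\label{V}
\abs{\nabla V}^2\leq\tfrac1{100}V^3,\qquad \Box V\geq-\tfrac1{100}V^2 .
\end{equation}
Note that $V\leq Ab^{-2}$ on $\{r\leq a\}$ and $V=L$ on $Z'$.

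Let $\rho=e^{-f}$ be the positive solution of the linear backward problem
\[
-(\rho\,d\mu)^{\textstyle\cdot}=(\Delta\rho-V\rho)\,d\mu\quad\text{on }\hat M\times[t_0,t_1],\qquad
\rho(t_1)=\frac{w^2+\varepsilon}{\int(w^2+\varepsilon)} .
\]
Every smooth function $h$ satisfies
\begin{equation}\label{pair}
\frac d{dt}\int h\rho=\int(\Box h+Vh)\rho .
\end{equation}
Taking $h=1$ and $h=V$, we see that $\int\rho$ and $\int V\rho$ are nondecreasing. For small $\varepsilon$ we therefore have
\begin{equation}\label{mass}
\int\rho\leq1,\qquad\int V\rho\leq2Ab^{-2}\qquad\text{on }[t_0,t_1].
\end{equation}
Also, $\limsup_{\varepsilon\to0}\F_{t_1}(\sqrt\rho)\leq\F_{t_1}(w)$. The errors caused by the extension to $\hat M$ will all be bounded by an expression of the form
\[
\mathcal R=C\int_Z(1+\abs{\nabla f})\rho+CL\int_{Z'}\rho .
\]
If $L$ is large, then
\begin{equation}\label{err}
\mathcal R\leq\frac L2\int_Z\abs{\nabla f}^2\rho+\frac12\int V^2\rho .
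\end{equation}
We write $x_-=\max\{-x,0\}$.

\begin{lem}[Local monotonicity]\label{lem:mono}
Let $0<\gamma<\frac2n$ and suppose that $\Lambda(a+2b,t)\leq\Lambda_*$ for $t\in[t_0,t_1]$. Then there is a smooth function $E$ on $[t_0,t_1]$ with
\[
E(t_1)\leq\F_{t_1}(w)+\frac{3A}{b^2},\qquad
E(t_0)\geq-\Lambda(a+2b,t_0),\qquad
E'\geq\gamma E_-^2-\frac{2A\Lambda_*}{b^2}.
\]
\end{lem}

\begin{proof}
Let $E=\F_t(\sqrt\rho)+\int V\rho$. The bound at $t_1$ holds for small $\varepsilon$. The bound at $t_0$ follows from \eqref{ims} and \eqref{mass} once $L\geq C$.

By \eqref{dual}, $\F_t(\sqrt\rho)=\max_X\int S_X\rho$, and the maximum is attained at $X=\nabla f$. Fix $t\in(t_0,t_1)$. Extend the field $\nabla f(\cdot,t)$ to a time-dependent field $X$, prescribing its time derivative so that $\Box X=dq$ at time $t$. The function $\int S_X\rho$ touches $\F(\sqrt\rho)$ from below at $t$. Hence \eqref{pair} gives
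\begin{equation}\label{env}
\frac d{dt}\F_t(\sqrt\rho)=\int(\Box S_X)\rho+\int S_XV\rho .
\end{equation}
The torsion enters the trace of $B_X$ with a favourable sign:
\[
\int(\tr B_X)\rho=\int(S-q+\Delta f)\rho=\F_t(\sqrt\rho)-\int q\rho\leq E .
\]
Thus $n\int\abs{B_X}^2\rho\geq E_-^2$ by the Cauchy--Schwarz inequality and \eqref{mass}. We apply Lemma~\ref{lem:S} outside $Z$ and Lemma~\ref{lem:rough} with $c=n\gamma$ on $Z$. The first integral in \eqref{env} is then at least $\gamma E_-^2-\mathcal R$.

For the second integral we use \eqref{dual} and \eqref{ims} with $u=\sqrt{V\rho}$:
\[
\int S_XV\rho=\F_t(u)-\int\frac{\abs{\nabla V}^2}V\rho
\geq-\Lambda_*\int V\rho+L\int_Z\abs{\nabla f}^2\rho-\tfrac1{100}\int V^2\rho-\mathcal R .
\]
Finally, $\frac d{dt}\int V\rho\geq\frac{99}{100}\int V^2\rho$ by \eqref{V} and \eqref{pair}. We add these estimates and apply \eqref{mass} and \eqref{err}.
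\end{proof}

\subsection{Iteration over domains}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
For $\tau\leq T$ let
\[
m(a,\tau)=\sup\{\Lambda(a,t)\mid t\in[0,T],\ t\geq\tau\}<\infty,
\]
and put $\kappa=8\sqrt{nA}$. Suppose that $m=m(a,\tau)$ is positive, and that $\tau\geq32n/m$ or $\lambda(0)\geq0$. We claim that
\begin{equation}\label{double}
m\bigl(a+2\kappa m^{-1/2},\ \tau-32n/m\bigr)>4m .
\end{equation}
Assume the contrary. Choose $t_1\geq\tau$ and a normalised $w$ supported in $\{r(\cdot,t_1)<a\}$ with $\F_{t_1}(w)\leq-\frac34m$. Under either hypothesis $t_1>0$. Apply Lemma~\ref{lem:mono} with
\[
b=\kappa m^{-1/2},\qquad \gamma=\tfrac1n,\qquad \Lambda_*=4m,\qquad t_0=\max\{0,t_1-32n/m\}.
\]
Then $E(t_1)\leq-\frac m2$, and $E'\geq\frac{m^2}{8n}$ wherever $E\leq-\frac m2$. Consequently,
\[
-\Lambda(a+2b,t_0)\leq E(t_0)\leq-\frac m2-\frac{m^2}{8n}(t_1-t_0).
\]
If $t_1-t_0=32n/m$, this contradicts $\Lambda(a+2b,t_0)\leq4m$. Otherwise $t_0=0$ and $\tau<32n/m$, so $\lambda(0)\geq0$. Then the left-hand side vanishes, which is again a contradiction. This proves \eqref{double}.

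Now suppose that $m=m(a,\tau)>0$, and that $\tau\geq43n/m$ or $\lambda(0)\geq0$. Since $\sum_{j\geq0}32n\,4^{-j}<43n$, we can apply \eqref{double} indefinitely. The resulting values tend to infinity, while the levels stay below $a+4\kappa m^{-1/2}$. This is impossible because $m(a+4\kappa m^{-1/2},0)$ is finite. Therefore $\lambda(t)\geq-43n/t$ for $t>0$, and $\lambda(0)\geq0$ implies $\lambda(t)\geq0$.

To improve the constant, let $0<t_0<t_1\leq T$ and let $w\in C_c^\infty(M)$ be normalised at time $t_1$. For large $a$, Lemma~\ref{lem:mono} applies with $\Lambda_*=43n/t_0$ and any $b$. Put $e=2A\Lambda_*b^{-2}$. The function $z=-\frac1{\gamma(t-t_0)}-\sqrt{e/\gamma}$ satisfies $z'\leq\gamma z^2-e$ and tends to $-\infty$ as $t\searrow t_0$. Hence $E\geq z$. Letting $b\to\infty$, we get $\F_{t_1}(w)\geq-\frac1{\gamma(t_1-t_0)}$. It remains to let $t_0\to0$ and $\gamma\to\frac2n$.
\end{proof}

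\section{Uniqueness}

In this section we evolve the Killing spinor by the heat equation and show that its length cannot drop. Theorems~\ref{thm:main} and~\ref{thm:pcf} follow from this.

\subsection{A Schwarz lemma for spinors}

\begin{prop}\label{prop:schwarz}
Let $(g,H)$ be a complete generalized Ricci flow on a spin manifold. Let $\psi$ be a solution of $\Box\psi=0$, smooth on $M\times[0,T]$, with $\delta=1-\abs\psi^2>0$. Suppose that $S_{X_0}\geq4\abs{\sigma_{X_0}}^2/\delta$ at $t=0$ for some vector field $X_0$. Then
\begin{gather}
\int\min_Y\Bigl(\abs Y^2+\frac4\delta\abs[\big]{\Di(w\psi)-\tfrac12Y\cdot\psi}^2\Bigr)\leq\F_t(w),\label{schwarz1}\\
\int\Bigl(\frac{4\abs{\nabla\psi}^2}\delta+\frac{\abs{\nabla\delta}^2}{\delta^2}\Bigr)w^2\leq\F_t(w)\label{schwarz2}
\end{gather}
for all $t\in(0,T]$ and $w\in C_c^\infty(M)$. The minimum is taken pointwise over tangent vectors $Y$.
\end{prop}

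\begin{rem*}
The bracket in \eqref{schwarz2} is four times the squared length of $\nabla\psi$, measured in the hyperbolic metric of the Klein model on the unit ball of the spinor bundle.
\end{rem*}

\begin{proof}
Since $S_{X_0}\geq0$, equation \eqref{dual} gives $\lambda(0)\geq0$. By Theorem~\ref{thm:spec}, all the numbers $\Lambda(a,t)$ vanish. We use the construction of Section~\ref{sec:loc} with $t_0=0$, with a given time $t_1$ and with a normalised $w$.

Multiply $\psi$ and $X_0$ by a cutoff function on $M$ with values in $[0,1]$. We take it to be supported in the interior of $\Omega$ and equal to one near every slice of $\{r\leq a+2b\}$. This changes $\psi$ and $X_0$ only in $Z$. All terms involving spinors are now supported in $\Omega$, where $dH=0$, and we extend them by zero. Fix $k>0$ and let
\[
\G(t)=\max_X\int P_X\rho
=\F_t(\sqrt\rho)-\int\min_Y\Bigl(\abs Y^2+\Phi\bigl(\sigma_{\nabla f}-\tfrac12Y\cdot\psi,\delta\bigr)\Bigr)\rho .
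\]
Here we wrote $X=\nabla f+Y$ and used \eqref{dual}. The function to be minimised is smooth and uniformly convex in $Y$, so the minimiser and $\G$ are smooth. The minimiser satisfies $2Y_i=\frac12\sk{\Phi_\sigma,e_i\cdot\psi}$, whence $\abs Y\leq2k$. We extend the maximising field $X$ in time as in the proof of Lemma~\ref{lem:mono}. Lemmas~\ref{lem:P} and~\ref{lem:rough} then give
\begin{equation}\label{G1}
\G'=\int(\Box P_X)\rho+\int P_XV\rho\geq\int P_XV\rho-\mathcal R .
\end{equation}

Let $u=\sqrt{V\rho}$ and $\tilde Y=Y+\nabla\log V$, so that $uX+2\nabla u=u\tilde Y$. By \eqref{sigma} and \eqref{Phi},
\[
\Phi(\sigma_X,\delta)\,u^2\leq8k\,u\abs{\Di(u\psi)}+4k\abs{\tilde Y}u^2
\leq\abs{\Di(u\psi)}^2+\bigl(20k^2+\abs{\tilde Y}^2\bigr)u^2 .
\]
By \eqref{V}, we have $\abs{\tilde Y}^2\leq8k^2+\frac2{100}V$. Hence \eqref{dual} yields
\[
\int P_XV\rho\geq\F_t(u)-\int\abs{\Di(u\psi)}^2-\int\bigl(36k^2+\tfrac4{100}V\bigr)V\rho .
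\]
The function $\chi=\sqrt{2-\abs\psi^2}$ satisfies $\abs{\nabla\chi}\leq\abs{\nabla\psi}$. Thus \eqref{witten} gives
\[
\F_t(u)-\int\abs{\Di(u\psi)}^2\geq\tfrac12\F_t(u)+\tfrac14\F_t(u\chi)-2\int\abs{\nabla\psi}^2V\rho .
\]
We apply \eqref{ims} to $u$ and to $u\chi$ and insert the result into \eqref{G1}:
\begin{equation}\label{G2}
\G'\geq\frac L2\int_Z\abs{\nabla f}^2\rho-\int\bigl(2\abs{\nabla\psi}^2+36k^2+\tfrac4{100}V\bigr)V\rho-\mathcal R .
\end{equation}

It remains to compensate for the term with $\abs{\nabla\psi}^2$. Outside $Z$ we have $\Box\delta=2\abs{\nabla\psi}^2$. Since $\abs{\nabla\delta}\leq2\abs{\nabla\psi}$, the inequalities \eqref{V} give
\[
\Box(V\delta)=\delta\,\Box V+V\,\Box\delta-2\sk{\nabla V,\nabla\delta}\geq V\abs{\nabla\psi}^2-\tfrac5{100}V^2 .
\]
On $Z$ the same inequality holds up to an error $CL$. By \eqref{pair},
\begin{equation}\label{G3}
\frac d{dt}\int(1+2\delta)V\rho\geq\int\bigl(2\abs{\nabla\psi}^2+\tfrac{89}{100}V\bigr)V\rho-\mathcal R .
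\end{equation}
Put $E=\G+\int(1+2\delta)V\rho$. Adding \eqref{G2} and \eqref{G3} and using \eqref{mass} and \eqref{err}, we obtain $E'\geq-72k^2Ab^{-2}$ for large $L$.

At $t=0$ we have $P_{X_0}\geq0$ outside $Z$ by assumption, and $P_{X_0}\geq-C$ on $Z$. Thus $E(0)\geq0$ once $L\geq C$. It follows that
\[
\G(t_1)\geq-(6+72k^2T)Ab^{-2}.
\]
As $\varepsilon\to0$, we have $\rho(t_1)\to w^2$ and $\sigma_{\nabla f}\to w^{-1}\Di(w\psi)$ on $\{w\neq0\}$. We apply Fatou's lemma and then let $b\to\infty$. This gives, at time $t_1$,
\[
\int_{\{w\neq0\}}\min_Y\Bigl(\abs Y^2+\Phi\bigl(w^{-1}\Di(w\psi)-\tfrac12Y\cdot\psi,\delta\bigr)\Bigr)w^2\leq\F_{t_1}(w).
\]
Now let $k\to\infty$. The functions $\Phi$ increase to $4\abs\sigma^2/\delta$ locally uniformly, and at each point the minimisers stay bounded. Hence the minima increase to the minimum of the limit. Monotone convergence proves \eqref{schwarz1}, because $\Di(w\psi)=0$ almost everywhere on $\{w=0\}$.

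Since $\abs\psi^2+\delta=1$, the Cauchy--Schwarz inequality gives, for every spinor $\sigma$,
\[
4\abs\sigma^2\leq\bigl(\abs Y\abs\psi+2\abs{\sigma-\tfrac12Y\cdot\psi}\bigr)^2\leq\abs Y^2+\tfrac4\delta\abs{\sigma-\tfrac12Y\cdot\psi}^2 .
\]
So \eqref{schwarz1} implies $4\int\abs{\Di(u\psi)}^2\leq\F_t(u)$ for all $u\in C_c^\infty(M)$. By \eqref{witten} with $\chi=\sqrt\delta$ and $u=w/\sqrt\delta$, this is \eqref{schwarz2}.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We solve $\Box\psi=0$ on an exhaustion of $M$ by compact domains, with zero boundary values and with cutoffs of $\psi_0$ as initial values. These solutions satisfy $\abs\psi\leq1$, because $\Box\abs\psi^2=-2\abs{\nabla\psi}^2$. By local parabolic estimates, a subsequence converges to a smooth solution $\psi$ on $M\times[0,T]$ with $\psi(0)=\psi_0$ and $\abs\psi\leq1$. At $t=0$ we have $\sigma_{X_0}=0$ and $S_{X_0}=0$ by Lemma~\ref{lem:kse}. Hence Proposition~\ref{prop:schwarz} applies to $\theta\psi$ for every $\theta\in(0,1)$.

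We first show that $\abs\psi\equiv1$. Let $\delta=1-\theta^2\abs\psi^2$ and $\ell=-\log\delta$, so that
\[
\partial_t\ell=\Delta\ell+\sk{W,\nabla\ell}-\abs{\nabla\ell}^2-2\theta^2\abs{\nabla\psi}^2/\delta .
\]
Fix a nonzero $w_0\in C_c^\infty(M)$. Let $w=w_0\sqrt{d\mu_{g(0)}/d\mu_{g(t)}}$, so that the measure $w^2d\mu$ does not depend on $t$. Integration by parts and \eqref{schwarz2} give
\[
\frac d{dt}\int\ell\,w^2\geq-3\F_t(w)-\int\bigl(\abs{\nabla w}^2+\abs W^2w^2\bigr).
\]
The right-hand side is bounded on $[0,T]$ and does not depend on $\theta$. At $t=0$ we have $\ell=-\log(1-\theta^2)$. Therefore $\int\ell\,w^2\to\infty$ as $\theta\to1$, at every time $t$. If $\abs\psi<1$ at some point $(x,t)$, this fails for $w_0$ supported close to $x$. So $\abs\psi\equiv1$, and consequently $\nabla\psi=0$.

Let $\nu$ be the component of $\Di\psi$ orthogonal to $TM\cdot\psi$. Inequality \eqref{schwarz1} for $\theta\psi$ implies
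\[
\frac{4\theta^2}{1-\theta^2}\int\abs\nu^2w^2\leq\F_t(w).
\]
Letting $\theta\to1$ gives $\nu=0$. Hence there is a unique vector field $X$, smooth on $M\times[0,T]$, with $\sigma_X=0$. It satisfies $X(0)=X_0$. Lemma~\ref{lem:sigma} now gives $\Box X=dq$, and Lemma~\ref{lem:kse} gives $S_X=0$. By Lemma~\ref{lem:S} we conclude that $B_X=0$.

The symmetric and skew parts of this equation are $K=-\frac12\Lie_Xg$ and $\beta=X\ip H-dX$. Therefore
\[
\partial_tg=\Lie_{W+X}\,g,\qquad\partial_tH=\Lie_{W+X}H .
\]
By Lemma~\ref{lem:flow}, the field $-(W+X)$ generates diffeomorphisms $\Psi_t$ of $M$ for $t\in[0,T]$. They pull $(g(t),H(t))$ back to $(g_0,H_0)$.

It remains to show that $\dot X=0$. From $\nabla X=-B$ and \eqref{bianchi} we obtain
\[
\Delta X=-\dv K-\tfrac14\xi=-\tfrac12dS,\qquad
KX-\tfrac12\beta(X,\cdot)=-\tfrac12d\abs X^2,\qquad \dv X=q-S .
\]
With $\nabla_tX=\Delta X+dq$ this yields
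\[
\dot X=\nabla_tX+KX-\tfrac12\beta(X,\cdot)=\tfrac12d\bigl(2q-S-\abs X^2\bigr)=\tfrac12dS_X=0 .
\]
If $W=0$, then $X(t)=X_0$ for all $t$, so $\Psi_t$ is the flow of $-X_0$. On Euclidean space with $H_0=0$, equations \eqref{kse} hold with a constant spinor and $X_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pcf}]
We may pass to the universal cover. Let $J$ be the complex structure, $\nabla$ the Bismut connection and $H$ its torsion. The form $H$ is closed and of type $(2,1)+(1,2)$. Streets and Tian \cite[\S\,6]{ST13} showed by a local computation that $(g,H)$ solves \eqref{grf} after a constant rescaling of time, with $W$ a constant multiple of the Lee vector field.

At $t=0$ the holonomy of $\nabla$ lies in the special unitary group, since $\varrho_B=0$. So $M$ is spin, the spinor bundle is $\bigoplus_p\bigwedge^{0,p}T^*M$, and $\psi_0=1$ is parallel. Because $H_0^{0,3}=0$, the spinor $H_0\cdot\psi_0$ lies in $\bigwedge^{0,1}T^*M=TM\cdot\psi_0$. Thus \eqref{kse} has a solution, and Theorem~\ref{thm:main} provides the diffeomorphisms $\Psi_t$.

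The complex structures $J_t=\Psi_t^*J$ are all parallel for the Bismut connection at time zero. Let $F$ be the curvature of that connection. Then $\Psi_t^*\varrho_B(t)$ is a fixed multiple of $\tr(J_tF)$. The endomorphism $J_t$ commutes with $F$ and anticommutes with $\partial_tJ_t$, so $\tr\bigl((\partial_tJ_t)F\bigr)=0$. Hence $\varrho_B(t)=0$ for all $t$, and $\partial_t\omega=0$.
\end{proof}

\appendix
\section{Auxiliary results}

The first lemma combines Perelman's estimate for the distance function \cite[Lemma 8.3]{Per} with Richberg's smoothing argument, in the form given in \cite[Chapter I, \S\,5.E]{Dem}.

\begin{lem}[Exhaustion function]\label{lem:r}
Let $(g(t))_{t\in[0,T]}$ be a smooth family of complete metrics and let $o\in M$. Then $d(x,t)=d_{g(t)}(o,x)$ is continuous and has compact sublevel sets in $M\times[0,T]$. If $\dot g\geq-2\Ric$, then there is a smooth function $r$ on $M\times[0,T]$ with compact sublevel sets, $\abs{\nabla r}\leq2$ and $\Box r\geq0$.
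\end{lem}

\begin{proof}
Fix $t_1$ and $a>0$. On the compact ball $\{d(\cdot,t_1)\leq2a\}$, the metrics $g(t)$ converge uniformly to $g(t_1)$ as $t\to t_1$. For $t$ near $t_1$ this ball therefore contains $\{d(\cdot,t)\leq a\}$, and on the latter set $d(\cdot,t)$ is uniformly close to $d(\cdot,t_1)$. This proves the first claim.

Let $c\colon[0,l]\to M$ be a minimising unit speed $g(t_1)$-geodesic from $o$ to $x_1$ with $l\geq1$, and let $\zeta(s)=\min\{s,1\}$. For $x=\exp_{x_1}v$ near $x_1$, extend $v$ to a parallel field along $c$. Let $h(x,t)$ be the $g(t)$-length of the curve $s\mapsto\exp_{c(s)}(\zeta(s)v(s))$, where $\exp$ refers to $g(t_1)$. Then $h$ is smooth near $(x_1,t_1)$ and touches $d$ from above at this point. There we have $\nabla h=c'(l)$, and the variation formulas give
\[
\Delta h=\int_0^l\bigl((n-1)\zeta'^2-\zeta^2\Ric(c',c')\bigr)\,ds,\qquad
\dot h\geq-\int_0^l\Ric(c',c')\,ds-\abs{W(o,t_1)} .
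\]
Hence $\Box h\geq-C_0$ at $(x_1,t_1)$, where $C_0$ depends only on the data on the compact set $\{d\leq1\}$.

Let $\varphi$ be smooth with $0\leq\varphi'\leq1$, constant on $[0,2]$ and with $\varphi'=1$ on $[3,\infty)$. Put $r_0=\varphi(d)+(C_0+\sup\abs{\varphi''}+1)t$. At every point $p\in M\times[0,T]$, the function $r_0$ is touched from above by a smooth function $h_p$. On a small relatively compact neighbourhood $O_p$ of $p$ it satisfies $\abs{\nabla h_p}<2$ and $\Box h_p>0$. We add a small positive definite quadratic function to $h_p$ and subtract a smaller constant. For some $\eta_p\in(0,1)$ we can then assume in addition that
\[
h_p\geq r_0-1\ \text{ on }O_p,\qquad h_p(p)+\eta_p<r_0(p),\qquad h_p-\eta_p>r_0\ \text{ near }\partial O_p .
\]
Choose a locally finite subfamily such that the sets $\{h_p+\eta_p<r_0\}$ cover $M\times[0,T]$. At each point, let $r$ be the regularised minimum of those $h_p$ which are defined there. By this we mean the function $\min$, convolved in the variable with index $p$ with an even mollifier supported in $[-\eta_p,\eta_p]$. Near $\partial O_p$ the function $h_p$ does not affect $r$, so $r$ is smooth. Also $r\geq r_0-2$. The regularised minimum is concave, and its partial derivatives are nonnegative with sum one. Therefore $\abs{\nabla r}\leq2$ and $\Box r\geq0$.
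\end{proof}

\begin{lem}\label{lem:flow}
Let $(g(t))_{t\in[0,T]}$ be a smooth family of complete metrics with $\partial_tg=\Lie_Ug$ for a smooth time-dependent vector field $U$. Then $-U$ generates diffeomorphisms $\Psi_t$ of $M$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Where it is defined, the flow $\Psi_{s,t}$ of $-U$ from time $s$ to time $t$ is a local isometry from $g(s)$ to $g(t)$. Fix $s$ and $o\in M$. Choose a compact interval $I$, a neighbourhood of $s$ in $[0,T]$, on which the trajectory through $(o,s)$ exists. The set $O$ of all $x$ for which the trajectory through $(x,s)$ exists on $I$ is open.

Follow a path of $g(s)$-length $l$ which starts at $o$. As long as the path stays in $O$, its points $x$ satisfy $d_{g(t)}(\Psi_{s,t}x,\Psi_{s,t}o)\leq l$ for $t\in I$. By Lemma~\ref{lem:r}, these trajectories stay in a fixed compact set, so the path cannot leave $O$. Thus $O=M$. For $t\in I$, the map $\Psi_{s,t}$ is an injective local isometry of complete connected manifolds, hence a diffeomorphism. Finitely many such intervals $I$ cover $[0,T]$.
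\end{proof}

\end{document}
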